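\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sm}{\mathsf m}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

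\title[Proximity force approximation]{The proximity force approximation for the electromagnetic Casimir energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the electromagnetic Casimir energy of two curved bodies at a small distance $a$ is given by Derjaguin's proximity force formula. The relative error is bounded by a power of $a$, uniformly in the materials. For convex bodies the same is true of the force.
\end{abstract}

\maketitle

\section{Introduction}

Consider two bodies touching at one point: a compact set $A\subset\R^3$ and a closed set $B\subset \R^3$ with $A\cap B=\{0\}$. Suppose that in a neighbourhood of the origin
\[
A=\{z\le f_A(x')\},\qquad B=\{z\ge f_B(x')\},\qquad x=(x',z)\in\R^2\times\R .
\]
Here $f_A,f_B$ are $C^3$-functions that vanish at $0$ together with their gradients, and the Hessian $K$ of $f_B-f_A$ at $0$ is positive definite. No regularity is required away from the origin. The number $\varrho=(\det K)^{-1/2}$ is called the effective radius. It equals $R_1R_2/(R_1+R_2)$ for two balls of radii $R_1,R_2$, and $R_1$ for a ball and a half-space. We move the bodies apart, replacing $B$ with $B_a=B+a\mathbf e$, where $\mathbf e=(0,0,1)$ and $a>0$ is small.

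The material of $A$ is described by its susceptibility $\chi_A=\chi_A(\kappa)$ at the imaginary frequency $i\kappa$, $\kappa>0$, and similarly for $B$. For a passive medium this function is non-negative and non-increasing, and we assume nothing else about it. In $L^2(\R^3;\mathbb C^3)$ put
\[
\mathbb G=(\curl\curl+\kappa^2)^{-1},\qquad
\mathbb T_A=\kappa^2\chi_A\1_A\big(I+\kappa^2\chi_A\1_A\mathbb G\1_A\big)^{-1}\1_A .
\]
In units with $\hbar=c=1$ the \emph{Casimir energy} is defined by
\begin{equation}\label{eq:E}
\CE(a)=\frac1{2\pi}\int_0^\infty\Xi(a,\kappa)\,d\kappa,\qquad
\Xi(a,\kappa)=\log\det\big(I-\mathbb T_A\mathbb G\,\mathbb T_{B_a}\mathbb G\big),
\end{equation}
see \cite{KK,EGJK,LMR}. The determinant is monotone in $\chi_A$ and $\chi_B$. A perfect conductor corresponds to the limit $\chi\to\infty$, and so we admit the value $\chi=\infty$.

For two half-spaces at distance $h$ the energy per unit area was found by H. Casimir \cite{Cas} and E.M. Lifshitz \cite{Lif}:
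\[
\CE_\parallel(h)=\frac1{2\pi}\int_0^\infty\Xi_\parallel(h,\kappa)\,d\kappa,\qquad
\Xi_\parallel(h,\kappa)=\frac1{(2\pi)^2}\sum_{\nu=1,2}\int_{\R^2}\log\big(1-r_A^{(\nu)}r_B^{(\nu)}e^{-2h\omega}\big)\,dq .
\]
In this formula $\omega=(|q|^2+\kappa^2)^{1/2}$, and the reflection coefficients are
\begin{equation}\label{eq:fresnel}
r_A^{(1)}=\frac{\omega_A-\omega}{\omega_A+\omega},\qquad
r_A^{(2)}=\frac{(1+\chi_A)\omega-\omega_A}{(1+\chi_A)\omega+\omega_A},\qquad
\omega_A=(\omega^2+\chi_A\kappa^2)^{1/2}.
\end{equation}
Both equal $1$ if $\chi_A=\infty$. Measurements, however, are usually made with curved bodies, see \cite{Lam,BKMM}. They are interpreted through a rule proposed by B. Derjaguin in 1934 \cite{Der} and known as the \emph{proximity force approximation} \cite{BRST}: one integrates $\CE_\parallel$ over the local widths of the gap. This gives
\begin{equation}\label{eq:E0}
\CE_0(a)=\int_{\R^2}\CE_\parallel\big(a+\tfrac12x'\cdot Kx'\big)\,dx'=2\pi\varrho\int_a^\infty\CE_\parallel(h)\,dh,
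\end{equation}
and hence the force $-\CE_0'(a)=2\pi\varrho\,\CE_\parallel(a)$.

It has long been expected that \eqref{eq:E0} is the leading term of \eqref{eq:E} as $a\to0$. For spheres and planes this has been derived by saddle point expansions of the scattering formula, see e.g. \cite{TBN,SHHMI}. For general shapes \eqref{eq:E0} is the first term of the derivative expansion of \cite{FLM,BEJK}, which presupposes that the energy is a local functional of the gap profile. These derivations are formal and do not bound the remainder. The rigorous theory concerns bodies at a fixed distance. Trace class properties of the operator in \eqref{eq:E} are discussed in \cite{KK}. Determinants of this type are identified with relative spectral traces in \cite{HSW,FS} for scalar fields, and in \cite{SW} for perfect conductors. We know of no proof that $\CE(a)/\CE_0(a)\to1$, even for two perfectly conducting balls. The following theorem settles the question.

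\begin{thm}\label{thm:main}
There are constants $a_0,C>0$, depending only on the sets $A$ and $B$, such that for all non-increasing $\chi_A,\chi_B:(0,\infty)\to[0,\infty]$ and all $a\in(0,a_0]$,
\begin{equation}\label{eq:main}
|\CE(a)-\CE_0(a)|\le C\,a^{\frac1{400}}\,|\CE_0(a)| .
\end{equation}
Suppose in addition that
\begin{equation}\label{eq:sep}
A\subset\{z\le0\},\qquad B\subset\{z\ge0\},
\end{equation}
which is the case for convex bodies. Then $\CE$ is smooth on $(0,a_0]$, and
\begin{equation}\label{eq:force}
|\CE^{(j)}(a)-\CE_0^{(j)}(a)|\le C_j\,a^{\frac1{800}}\,|\CE_0^{(j)}(a)|,\qquad j=1,2,\dots,
\end{equation}
with constants $C_j$ depending only on $A$, $B$ and $j$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item For perfect conductors $\CE_\parallel(h)=-\pi^2/(720h^3)$. Thus $\CE(a)\sim-\pi^3\varrho/(720a^2)$, and under \eqref{eq:sep} the force is asymptotic to $-\pi^3\varrho/(360a^3)$. For fixed finite susceptibilities put $\Delta=\chi_A\chi_B(2+\chi_A)^{-1}(2+\chi_B)^{-1}$. If $\Delta$ is integrable, then dominated convergence in \eqref{eq:E0} gives Hamaker's law
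\[
\lim_{a\to0}a\,\CE(a)=-\frac{\varrho}{8\pi}\int_0^\infty\operatorname{Li}_3\big(\Delta(\kappa)\big)\,d\kappa .
\]
\item The bounds are uniform in the materials, so they can be rescaled. For the bodies $RA$ and $RB+a\mathbf e$ they hold with the factor $a$ replaced by $a/R$, whatever the ratio of $a$ to the wavelengths characteristic of the materials.
\item At temperature $\vartheta>0$ the measure $(2\pi)^{-1}d\kappa$ in $\CE$ and $\CE_\parallel$ is replaced with
\begin{equation}\label{eq:mats}
\mu=\vartheta\Big(\tfrac12\delta_{\kappa_0}+\sum_{n\ge1}\delta_{2\pi n\vartheta}\Big),
\end{equation}
and one lets $\kappa_0\downarrow0$. We prove \eqref{eq:main} and \eqref{eq:force} for this measure too, with constants independent of $\vartheta$ and of $\kappa_0\in(0,1/a]$. They therefore persist in the limit whenever it exists, for the Drude and the plasma models alike.
\item The exponents $1/400$ and $1/800$ are not meant to be sharp. For perfect conductors at zero temperature, \cite{TBN,BEJK} predict a relative correction of order $a$. We do not prove this.
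\end{enumerate}
\end{remark}

The main difficulty is that the number of significant eigenvalues of the operator in \eqref{eq:E} grows like $1/a$, and for good conductors at low frequencies they approach $1$, where the logarithm is singular. To control them we adapt the method by which A.V. Sobolev \cite{Sob} bounded the eigenvalues of the one-particle density matrix of an atom. In that method the operator is cut into pieces according to the distance from the singularities of its kernel. Each piece is estimated by a theorem of M.S. Birman and M.Z. Solomyak \cite{BS77}, and the pieces are summed in a quasi-normed ideal with exponent $p<1$. The position of the cut is then chosen depending on the index of the singular value. Here the singularities are the sources of the fields, which lie in the two bodies. As in \cite{Sob}, we keep a weight in the estimate, which later allows us to discard everything except the narrow part of the gap. In that part we compare the bodies with half-spaces by a change of variables and a gauge-corrected cut-off, with errors independent of the frequency and the materials.

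Sect.~\ref{sect:ingr} introduces the operators and records the known facts that we use. Sect.~\ref{sect:prel} contains the singular value estimates (Theorem \ref{thm:sv}) and the comparison with half-spaces. In Sect.~\ref{sect:proof} these are combined into an estimate at a fixed frequency (Theorem \ref{thm:freq}), from which Theorem \ref{thm:main} follows.

The following conventions apply throughout.

\textit{Indicators.} The symbol $\1_X$ stands both for the indicator of a set $X$ and for the operator of multiplication by it.

\textit{Fourier transform.} The variable dual to $x$ is $\xi\in\R^3$. A hat denotes the Fourier transform in $x'$ only, with the dual variable $q\in\R^2$.

\textit{Bounds.} We write $Y\lesssim Z$ if $Y\le CZ$. Such constants, and the positive constants called $c$, may depend on the original sets $A,B$, on the exponent $p$ and on the order of a derivative. They never depend on $a,\kappa,\chi_A,\chi_B$ or on the parameters $R,L,k,n$ introduced below.

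\section{Ingredients of the proof}\label{sect:ingr}

Until stated otherwise, $\kappa>0$ is fixed and the susceptibilities are finite. In this section $A$ and $B$ denote arbitrary closed sets.

\subsection{Response operators}
Let $\CL=L^2(\R^3;\mathbb C^6)$, with elements $F=(F_1,F_2)$, where $F_1,F_2$ take values in $\mathbb C^3$. For a bounded measurable function $\ep\ge1$ and $u\in H(\curl)=\{u\in L^2:\curl u\in L^2\}$ put
\[
\sI_\ep u=(\kappa\ep^{1/2}u,\ \curl u),\qquad \sJ_\ep u=(-\ep^{-1/2}\curl u,\ \kappa u).
\]
The range of $\sI_\ep$ is the graph of the closed operator $\kappa^{-1}\curl\ep^{-1/2}$. Since $\curl$ is self-adjoint, the range of $\sJ_\ep$ is its orthogonal complement. Let $\CP_\ep$ be the orthogonal projection onto $\Ran\sI_\ep$, and let $\Pi=\CP_1$. The upper left block of $\Pi$ is $\kappa^2\mathbb G$. Define
\[
P_AF=(\1_AF_1,0),\qquad V_A=\chi_A\Pi P_A\Pi,\qquad S_A=V_A(I+V_A)^{-1},
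\]
and write
\[
\theta_A=\frac{\chi_A}{1+\chi_A},\qquad\Theta=\theta_A\theta_B .
\]
The operator $S_A$ increases with $\chi_A$, and $0\le S_A\le\theta_A$. As $\Pi-S_A=(I+V_A)^{-1}\Pi$, we have
\begin{equation}\label{eq:weak}
S_A=\chi_A(\Pi-S_A)P_A\Pi .
\end{equation}
Moreover,
\begin{equation}\label{eq:proj}
\Pi-S_A=\sigma_\ep\CP_\ep\sigma_\ep,\qquad\text{where}\quad \ep=1+\chi_A\1_A,\quad\sigma_\ep F=(\ep^{-1/2}F_1,F_2).
\end{equation}
Indeed, $\langle(I+V_A)\sI_1u,\sI_1u\rangle=\|\sI_\ep u\|^2$ and $\sI_1u=\sigma_\ep\sI_\ep u$. Hence the quadratic forms of both sides at $F$ equal $\sup_u\{2\re\langle F,\sI_1u\rangle-\|\sI_\ep u\|^2\}$. Note also that
\begin{equation}\label{eq:local}
S_A^{1/2}F=0\quad\text{if $F\in\Ran\Pi$ and $F=0$ a.e. on $A$.}
\end{equation}

\subsection{The Maxwell system}
As is customary in low frequency problems (cf. \cite{Pic}), we add the divergence equations to the Maxwell system:
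\[
\CD F=(\curl F_1-\kappa F_2,\ \curl F_2+\kappa F_1,\ \dv F_1,\ \dv F_2).
\]
A direct calculation gives $\CD^*\CD=-\Delta+\kappa^2$. Thus $\Gamma=(-\Delta+\kappa^2)^{-1}\CD^*$ is a left inverse of $\CD$, and its symbol has norm at most $|\xi|^{-1}$. Its convolution kernel $\Gamma(x)$ is obtained by applying $\CD^*$ to $e^{-\kappa|x|}/(4\pi|x|)$, so that
\begin{equation}\label{eq:kernel}
|\partial^m\Gamma(x)|\lesssim|x|^{-2-|m|}e^{-\kappa|x|/2}
\end{equation}
for every multi-index $m$. For a smooth function $\zeta$ the commutator $[\CD,\zeta]$ is multiplication by a matrix of norm $\lesssim|\nabla\zeta|$.

Let $M_A$ be the orthogonal projection onto the closed subspace
\[
\CM(A)=\{F\in\CL:\ \supp\CD F\subset A\}.
\]
It does not depend on the material.

\begin{lem}\label{lem:range}
We have $\Ran\Pi P_A\subset\CM(A)$. Consequently, $S_A^{1/2}=M_AS_A^{1/2}M_A$.
\end{lem}

\begin{proof}
Let $F=\Pi P_AG$. The first and last components of $\CD F$ vanish because $F\in\Ran\sI_1$. For $v\in C_0^\infty(\R^3\setminus A)$ we have $\langle F,\sI_1v\rangle=\langle P_AG,\sI_1v\rangle=0$. This means that $\curl F_2+\kappa F_1=0$ outside $A$, and taking the divergence we get $\dv F_1=0$ there. It remains to note that $S_A$ is self-adjoint and $\Ran S_A\subset\Ran\Pi P_A$.
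\end{proof}

Suppose that $M_AM_B$ is trace class; this is proved for our bodies in Theorem \ref{thm:sv}. Then so are $S_AS_B$ and $P_A\Pi P_B$, and hence $\mathbb T_A\mathbb G\mathbb T_B$. From the definitions, $S_A=\kappa^{-2}\Pi\operatorname{diag}(\mathbb T_A,0)\Pi$. Therefore
\begin{equation}\label{eq:series}
\log\det(I-\mathbb T_A\mathbb G\mathbb T_B\mathbb G)
=\sum_k\log\big(1-s_k(S_A^{1/2}S_B^{1/2})^2\big)
=-\sum_{n\ge1}\frac1n\tr(S_BS_A)^n,
\end{equation}
where $s_k$ are the singular values in non-increasing order. The middle expression shows that the determinant is monotone in $\chi_A,\chi_B$. It is also a Borel function of $(\kappa,\chi_A,\chi_B)$, since $S_A$ and $S_B$ are norm continuous. By Lemma \ref{lem:range},
\begin{equation}\label{eq:dom}
s_k(S_A^{1/2}S_B^{1/2})\le\Theta^{1/2}s_k(M_AM_B).
\end{equation}

\subsection{Compact operators}
Let $\|T\|_p^p=\sum_ks_k(T)^p$, so that $s_k(T)\le k^{-1/p}\|T\|_p$. For $0<p\le1$ one has
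\begin{equation}\label{eq:triangle}
\Big\|\sum_jT_j\Big\|_p^p\le\sum_j\|T_j\|_p^p,
\end{equation}
see \cite{McC}. We also use two standard facts from \cite[Ch.~1]{Sim}. First, the exterior powers satisfy $\|\wedge^kT\|=s_1(T)\cdots s_k(T)$. Second, if two non-negative non-increasing sequences satisfy $b_1\cdots b_k\le d_1\cdots d_k$ for all $k$, then $\sum b_k^n\le\sum d_k^n$ for all $n\ge1$.

The next statement is a special case of \cite[Proposition 2.1]{BS77}; see also \cite[Proposition 2.3]{Sob}.

\begin{prop}\label{prop:BS}
Let $\mathcal C=(0,1)^3$, let $l\ge2$ be an integer, and let $T:L^2(\mathcal C)\to L^2(\R^3)$ be an integral operator with kernel $T(y,x)$. Then
\[
s_k(T)\le C_l\,k^{-\frac12-\frac l3}\Big[\int_{\R^3}\|T(y,\cdot)\|^2_{H^l(\mathcal C)}\,dy\Big]^{\frac12}.
\]
\end{prop}

\subsection{Subharmonic functions}
To pass from the energy to the force we need a form of the two-constants theorem, see \cite[Sect.~4.3]{Ran}.

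\begin{prop}\label{prop:two}
Let $v\le0$ be subharmonic in the disk $\{|a-a_*|<r\}$ with $a_*\in\R$, and let $v\le-b\le0$ on the real diameter. Then $v(a)\le-b/2$ for $|a-a_*|\le r/3$.
\end{prop}

Indeed, at such points the harmonic measure of the diameter in either half-disk is at least $1-\frac4\pi\arctan\frac13>\frac12$.

\section{Preliminary estimates}\label{sect:prel}

\subsection{The operator $M_{\sA}M_{\sB}$}
Return to the bodies from the Introduction. Put $R=1/a$ and
\[
\sA=RA,\qquad\sB=RB+\mathbf e .
\]
The unitary dilation by the factor $R$ transforms the operators for $(A,B_a,\kappa)$ into those for $(\sA,\sB,\kappa a)$. In this section we work with $\sA,\sB$ and an arbitrary $\kappa>0$, and we assume that $R$ is large enough in terms of $A$ and $B$. Denote
\[
\lambda(x)=1+|z|+\min\{|x'|^2/R,\ |x'|\}.
\]

\begin{thm}\label{thm:sv}
Let $0<p\le1$, $1\le L\le R$, and let $X\subset\{\lambda\ge L\}$ be measurable. Then
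\begin{equation}\label{eq:far}
\|M_\sA\1_XM_\sB\|_p^p\lesssim e^{-c\kappa}\,R/L .
\end{equation}
Furthermore, with some constants $c_1\in(0,1)$ and $C_1>0$,
\begin{equation}\label{eq:tau}
s_k(M_\sA M_\sB)\le\tau(k/R,\kappa),\qquad
\tau(t,\kappa)=\min\big\{1-c_1\min(t,1)^4,\ C_1e^{-c_1\kappa}t^{-4}\big\}.
\end{equation}
\end{thm}

The function $\tau$ is non-increasing in both variables. We have $\int_0^\infty\tau\,dt\lesssim e^{-c_1\kappa/4}$ and
\[
\int_0^\infty\tau^n\,dt\le\int_0^1e^{-c_1nt^4}dt+(1-c_1)^{n-1}\int_0^\infty\tau\,dt\lesssim n^{-1/4}.
\]
Applying the Schwarz inequality to $\tau^{1/2}\tau^{n-1/2}$, we obtain
\begin{equation}\label{eq:tausum}
\sum_{k\ge1}\tau(k/R,\kappa)^n\le R\int_0^\infty\tau^n\,dt\lesssim R\,e^{-c\kappa}n^{-1/8},\qquad n=1,2,\dots.
\end{equation}
The two parts of Theorem \ref{thm:sv} are proved in the next two subsections.

\subsection{Partition of $M_\sA M_\sB$: cubes}

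\begin{lem}\label{lem:cube}
Let $Y$ be a closed set, $Q$ a cube of side $\ell$, and $p>0$.
\begin{enumerate}
\item If $\dist(Q,Y)\ge\ell$, then $\|\1_QM_Y\|_p\lesssim e^{-\kappa\ell/8}$.
\item If $Y\subset\{|x|\le r\}$, $Q\subset\{|x|\ge\ell/2\}$ and $\ell\ge12r$, then $\|\1_QM_Y\|_p\lesssim(r/\ell)^{1/2}e^{-\kappa\ell/8}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta$ be a bounded smooth function that vanishes near $Y$ and equals $1$ on $Q$. Suppose that $\supp\nabla\zeta$ is compact and lies at distance at least $\ell/4$ from $Q$. For $F\in\CM(Y)$ we have $\CD(\zeta F)=[\CD,\zeta]F$, and hence
\[
\1_QM_Y=\1_Q\Gamma[\CD,\zeta]M_Y .
\]
Map $Q$ onto the unit cube by $x=x_Q+\ell s$. The operator $\1_Q\Gamma[\CD,\zeta]$ then has the kernel $\ell^{3/2}\Gamma(x_Q+\ell s-y)[\CD,\zeta](y)$. By \eqref{eq:kernel}, its $H^l$-norm in $s$ is $\lesssim\ell^{-1/2}e^{-\kappa\ell/8}|\nabla\zeta(y)|$ for each $l$. Apply Proposition \ref{prop:BS} to the entries of the adjoint operator, with $l$ so large that $p(\frac12+\frac l3)>1$. This gives
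\[
\|\1_QM_Y\|_p\lesssim\ell^{-1/2}e^{-\kappa\ell/8}\|\nabla\zeta\|_{L^2}.
\]
In the first case take $\zeta$ supported in the $\ell/2$-neighbourhood of $Q$, with $\|\nabla\zeta\|_{L^2}\lesssim\ell^{1/2}$. In the second case take $\zeta=0$ for $|x|\le2r$ and $\zeta=1$ for $|x|\ge3r$, with $\|\nabla\zeta\|_{L^2}\lesssim r^{1/2}$.
\end{proof}

\begin{lem}\label{lem:geom}
The function $\mathrm d(x)=\max\{\dist(x,\sA),\dist(x,\sB)\}$ satisfies $\mathrm d(x)\gtrsim\lambda(x)$. In particular, $\dist(\sA,\sB)\gtrsim1$.
\end{lem}

\begin{proof}
In the original variables we have to show that
\[
d:=\max\{\dist(x,A),\dist(x,B_a)\}\gtrsim a+|z|+\min\{|x'|^2,|x'|\}.
\]
Let $|x|\le r_1$ with a small fixed $r_1$, and let $a\le r_1$. The points of $A$ and $B_a$ nearest to $x$ lie in a region where the bodies are bounded by graphs with Lipschitz constant at most $1$. Hence
\[
z-f_A(x')\le2d,\qquad a+f_B(x')-z\le2d .
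\]
Adding these inequalities and using $K>0$, we get $a+|x'|^2\lesssim d$. They also give $|z|\le2d+|f_A|+|f_B|\lesssim d$. For $|x|\ge r_1$ we have $\max\{\dist(x,A),\dist(x,B)\}\gtrsim|x|$, since $A$ is compact and $A\cap B=\{0\}$. For small $a$ this implies that $d\gtrsim|x|\gtrsim a+|z|+|x'|$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:far}]
Consider the maximal dyadic cubes $Q$ whose side $\ell$ satisfies
\[
\max\{\dist(Q,\sA),\dist(Q,\sB)\}\ge\ell .
\]
They form a partition of $\R^3$. The parent of such a cube violates this condition, so $\ell\le\mathrm d(x)\le6\ell$ on $Q$. By Lemma \ref{lem:geom}, the cubes of side $\ell$ lie in the set $\{\lambda\lesssim\ell\}$, whose volume is $\lesssim\ell(R\ell+\ell^2)$. Their number is therefore $\lesssim1+R/\ell$, and only cubes with $\ell\gtrsim L$ meet $X$. By Lemma \ref{lem:cube}(1), for every cube
\[
\|M_\sA\1_{X\cap Q}M_\sB\|_p\le\min\{\|\1_QM_\sA\|_p,\|\1_QM_\sB\|_p\}\lesssim e^{-\kappa\ell/8}.
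\]
Let $\sA\subset\{|x|\le r\}$, where $R\le r\lesssim R$. If $\ell\ge12r$, then $|x|\ge\mathrm d(x)-1\ge\ell/2$ on $Q$, and Lemma \ref{lem:cube}(2) supplies the extra factor $(r/\ell)^{1/2}$. Summing over dyadic $\ell$ with the help of \eqref{eq:triangle}, we obtain
\[
\|M_\sA\1_XM_\sB\|_p^p\lesssim e^{-c\kappa}\Big[\sum_{cL\le\ell<12r}\Big(1+\frac R\ell\Big)+\sum_{\ell\ge12r}\Big(\frac r\ell\Big)^{p/2}\Big]\lesssim e^{-c\kappa}\frac RL .\qedhere
\]
\end{proof}

\subsection{Partition of $M_\sA M_\sB$: a slab}
The bound \eqref{eq:far} does not keep the largest singular values away from $1$. For this we use the following lemma.

\begin{lem}\label{lem:slab}
For all $L\ge1$,
\[
\|M_\sA M_\sB\|\le1-cR^{-2},\qquad\|M_\sA\1_{\{|z|<L\}}M_\sB\|\le1-cL^{-2}.
\]
\end{lem}

\begin{proof}
Let $F\in\CM(\sA)$ and $G\in\CM(\sB)$ be unit vectors, and put $Z=F-G$. By Lemma \ref{lem:geom} there is a smooth function $\zeta$, $0\le\zeta\le1$, that equals $1$ near $\sA$ and $0$ near $\sB$, is supported in $\{|x|\lesssim R\}$, and has $|\nabla\zeta|\lesssim1$. Then $\CD F=\zeta\CD Z$, whence
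\begin{equation}\label{eq:recover}
F=\zeta Z-\Gamma J,\qquad J=[\CD,\zeta]Z .
\end{equation}
The dual form of Hardy's inequality gives $\|\Gamma J\|\le2\||x|J\|\lesssim R\|Z\|$. Thus $1\lesssim R\|Z\|$, and the first bound follows from $\re\langle F,G\rangle=1-\frac12\|Z\|^2$.

Denote the slab $\{|z|<L\}$ by $\Sigma$. Split $F$ into the parts $F_<$ and $F_>$ with frequencies $|\xi|\le(4L)^{-1}$ and $|\xi|>(4L)^{-1}$. By \eqref{eq:recover}, $\|F_>\|\lesssim L\|Z\|$. A Hilbert--Schmidt estimate in the variable $z$ gives $\|\1_\Sigma F_<\|\le(2\pi)^{-1/2}<\frac12$. Consequently,
\[
\re\langle F,\1_\Sigma G\rangle\le\|\1_\Sigma F\|\le\tfrac12+CL\|Z\| .
\]
On the other hand,
\[
2\re\langle F,\1_\Sigma G\rangle=2-\|\1_\Sigma Z\|^2-\|\1_{\Sigma^c}F\|^2-\|\1_{\Sigma^c}G\|^2\le2-\tfrac12\|Z\|^2 .
\]
Use the first inequality if $\|Z\|\le(4CL)^{-1}$, and the second one otherwise.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tau}]
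Write $t_k=s_k(M_\sA M_\sB)$. From \eqref{eq:far} with $X=\R^3$, $L=1$, $p=1/4$ we get $t_k\lesssim e^{-c\kappa}(R/k)^4$.

Now let $k\le R$. Since $\{|z|\ge L\}\subset\{\lambda\ge L\}$, Lemma \ref{lem:slab} and \eqref{eq:far} with $p=1/4$ give
\[
t_k\le1-cL^{-2}+C\Big(\frac R{kL}\Big)^4,\qquad1\le L\le R .
\]
Choose $L=L_k=C_2(R/k)^2$, with $C_2\ge1$ so large that the last term does not exceed $cL^{-2}/2$. If $L_k\le R$, we obtain $1-t_k\gtrsim(k/R)^4$. If $L_k>R$, then $(k/R)^4\lesssim R^{-2}$, and the same bound follows from the first part of Lemma \ref{lem:slab}. Finally, for $k>R$ we have $t_k\le t_{\lfloor R\rfloor}\le1-c$.
\end{proof}

\subsection{Two half-spaces}
Let $A^0=\{z\le z_A\}$ and $B^0=\{z\ge z_B\}$ carry the susceptibilities $\chi_A$ and $\chi_B$, and let $h=z_B-z_A>0$. Denote
\begin{equation}\label{eq:mn}
D_n^0=(S_{B^0}S_{A^0})^n,\qquad
\sm_n(h)=\frac1{(2\pi)^2}\sum_{\nu=1,2}\int_{\R^2}\big(r_A^{(\nu)}r_B^{(\nu)}e^{-2h\omega}\big)^n\,dq .
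\end{equation}
Since $\omega\le\omega_A\le(1+\chi_A)^{1/2}\omega$, the coefficients \eqref{eq:fresnel} satisfy
\begin{equation}\label{eq:rbounds}
0\le r_A^{(1)}\le\theta_A,\qquad\theta_A/4\le r_A^{(2)}\le\theta_A .
\end{equation}
It follows that
\begin{equation}\label{eq:mbounds}
0\le\sm_n(h)\lesssim\Theta^n(nh)^{-2}e^{-\kappa h},\qquad|\sm_n'(h)|\lesssim\Theta^nh^{-3}.
\end{equation}
For a unit square $\square\subset\R^2$ and a number $L\ge2\max\{|z_A|,|z_B|\}$ put
\begin{equation}\label{eq:columns}
X^-=\square\times(-L,z_*),\qquad X^+=\square\times(z_*,L),\qquad z_*=(z_A+z_B)/2 .
\end{equation}

\begin{lem}\label{lem:flat}
The operators $\1_{X^\pm}D_n^0\1_{X^\pm}$ are trace class, and
\[
\Big|\sum_\pm\tr\big(\1_{X^\pm}D^0_n\1_{X^\pm}\big)-\sm_n(h)\Big|\lesssim\Theta^nL^{-2}.
\]
\end{lem}

\begin{proof}
The Fourier transform in $x'$ decomposes our operators into fibres $S_A(q)$, $S_B(q)$, $D_n^0(q)$ acting in $L^2(\R;\mathbb C^6)$. The fibres are defined by the same formulas with $\nabla$ replaced by $(iq,\partial_z)$, and \eqref{eq:local} and Lemma \ref{lem:range} hold for them with the same proofs. Fix $q\ne0$ and a horizontal unit vector $\mathbf n\perp q$.

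The solutions of $\CD F=0$ proportional to $e^{\pm\omega z}$ form a two-dimensional space $\mathcal N_\pm$. It is spanned by a wave with $F_1=\phi(z)\mathbf n$ (polarization $\nu=1$) and a wave with $F_2=\phi(z)\mathbf n$ (polarization $\nu=2$). We call $\phi$ the amplitude. Every element of $\Ran S_A(q)$ coincides on $z>z_A$ with an element of $\mathcal N_-$. Every element of $\Ran S_B(q)$ coincides on $z<z_B$ with an element of $\mathcal N_+$. Hence for $t\ge0$
\begin{equation}\label{eq:fibredecay}
\|\1_{\{z>z_A+t\}}S_A(q)\|\le\theta_Ae^{-\omega t},\qquad
\|\1_{\{z<z_B-t\}}S_B(q)\|\le\theta_Be^{-\omega t}.
\end{equation}

Let $F=\sI_1u$ coincide on $z<z_B$ with the wave of polarization $\nu$ and amplitude $e^{\omega(z-z_A)}$. Then $F-S_A(q)F=(I+V_{A^0}(q))^{-1}F$ has the form $\sI_1v$, where
\[
\curl\curl v+\kappa^2\ep v=\curl\curl u+\kappa^2u,\qquad\ep=1+\chi_A\1_{A^0}.
\]
The right-hand side vanishes for $z<z_B$. So $v$ solves the classical reflection problem there, with the incident wave $F$ and the reflected wave $-S_A(q)F$. The tangential components of $v$ and $\curl v$ are continuous at $z_A$, and these conditions decouple the polarizations. The total amplitude $\phi$ is proportional to $e^{\omega_Az}$ for $z<z_A$. It is continuous, together with $\phi'$ if $\nu=1$, and together with $\phi'/\ep$ if $\nu=2$. Solving these equations, we find that on $z>z_A$ the field $S_A(q)F$ has polarization $\nu$ and amplitude
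\[
(-1)^{\nu-1}r_A^{(\nu)}e^{-\omega(z-z_A)} .
\]
The symmetric statement holds for $S_B(q)$. Thus, on $z<z_B$,
\[
S_B(q)S_A(q)F=r_A^{(\nu)}r_B^{(\nu)}e^{-2h\omega}F .
\]
By \eqref{eq:local}, the restriction of $S_A(q)$ to $\Ran S_B(q)$ factors through $\mathcal N_+$. Therefore $S_A(q)S_B(q)$ and its adjoint have rank at most two, and
\[
\tr D_n^0(q)=\sum_\nu\big(r_A^{(\nu)}r_B^{(\nu)}e^{-2h\omega}\big)^n .
\]

Inserting $I=\1_{\{z<z_*\}}+\1_{\{z>z_*\}}$ between $S_B(q)$ and $S_A(q)$ and using \eqref{eq:fibredecay}, we get $\|D_n^0(q)\|_1\le4e^{-\omega h/2}$, which is integrable in $q$. Write $D_n^0(q)$ as a product of two Hilbert--Schmidt operators by means of the polar decomposition. Plancherel's theorem then shows that $\1_{X^\pm}D_n^0\1_{X^\pm}$ are trace class and that
\[
\sum_\pm\tr\big(\1_{X^\pm}D^0_n\1_{X^\pm}\big)=\frac1{(2\pi)^2}\int\tr\big(\1_{\{|z|<L\}}D_n^0(q)\big)\,dq .
\]
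Finally, the operator $D_n^0(q)$ begins with $S_B(q)$ and ends with $S_A(q)$. So \eqref{eq:fibredecay} gives $|\tr(\1_{\{|z|\ge L\}}D_n^0(q))|\le4\Theta^ne^{-\omega L/2}$, and the integral of this bound is $\lesssim\Theta^nL^{-2}$.
\end{proof}

\subsection{Straightening a boundary}
Let $\Phi$ be a $C^2$-diffeomorphism of $\R^3$ with $|D\Phi-I|\le\eta\le1/10$, and let $\zeta\in C_0^\infty(\R^3)$, $0\le\zeta\le1$. Define the unitary operator $U$ and the contraction $W$ in $\CL$ by
\[
(UF)\circ\Phi=(\det D\Phi)^{-1/2}F,\qquad WF=U(\zeta F).
\]
Let $\Lambda$ be the projection onto the horizontal frequencies $|q|\ge\delta$, where $\delta>0$. It commutes with $\Pi$ and with multiplication by functions of $z$.

\begin{lem}\label{lem:straight}
Let $Y$ be a closed set and $Y^0$ a closed half-space with a horizontal boundary, both with the susceptibility $\chi_Y$. If $\1_Y\circ\Phi=\1_{Y^0}$ on $\supp\zeta$, then
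\[
\|(S_YW-WS_{Y^0})\Lambda\|\lesssim\theta_Y\,\alpha,\qquad\alpha=\eta+\delta^{-1}\|\nabla\zeta\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
We may assume that $\alpha\le1$. Put $\ep=1+\chi_Y\1_Y$ and $\ep_0=1+\chi_Y\1_{Y^0}$. We first prove that
\begin{equation}\label{eq:intertwine}
\|(\CP_\ep W-W\CP_{\ep_0})\Lambda\|\lesssim\alpha .
\end{equation}
Let $F=\Lambda F$, $\|F\|=1$. Decompose it orthogonally as $F=\sI_{\ep_0}u+\sJ_{\ep_0}v$. Then $u=\Lambda u$ and $v=\Lambda v$.

Multiplying $u$ by $\zeta$ would produce the term $\nabla\zeta\times u$, which is not controlled for small $\kappa$. So we separate a gradient first. With $\mathbf q=(q,0)$ define $\varphi$ and $w$ by
\[
\hat\varphi=-i|q|^{-2}\,\mathbf q\cdot\hat u,\qquad\hat w=i|q|^{-2}\,\mathbf q\times\widehat{\curl u}.
\]
Expanding the double vector product, we see that $u=\nabla\varphi+w$. For every bounded weight $m=m(z)$,
\begin{equation}\label{eq:gauge}
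\|m\varphi\|\le\delta^{-1}\|mu\|,\qquad\|mw\|\le\delta^{-1}\|m\curl u\| .
\end{equation}
The field $\tilde u=\nabla(\zeta\varphi)+\zeta w$ is supported in $\supp\zeta$, and
\[
\tilde u=\zeta u+\varphi\nabla\zeta,\qquad\curl\tilde u=\zeta\curl u+\nabla\zeta\times w .
\]
Construct $\tilde v$ from $v$ in the same way. As $\ep_0$ depends only on $z$, the bounds \eqref{eq:gauge} give
\begin{equation}\label{eq:cut}
\|\sI_{\ep_0}\tilde u-\zeta\,\sI_{\ep_0}u\|\le\alpha,\qquad\|\sJ_{\ep_0}\tilde v-\zeta\,\sJ_{\ep_0}v\|\le\alpha .
\end{equation}

Now transport $\tilde u$ as a one-form, that is, put $u^\Phi\circ\Phi=(D\Phi)^{-T}\tilde u$. Then $u^\Phi\in H(\curl)$ and
\[
(\curl u^\Phi)\circ\Phi=(\det D\Phi)^{-1}D\Phi\,\curl\tilde u,
\]
see \cite[Sect.~3.9]{Monk}. Define $v^\Phi$ likewise. Since $\ep\circ\Phi=\ep_0$ on $\supp\zeta$, the field $U^{-1}\sI_\ep u^\Phi$ is obtained from $\sI_{\ep_0}\tilde u$ by multiplication by a matrix function $I+O(\eta)$. The same is true of $U^{-1}\sJ_\ep v^\Phi$ and $\sJ_{\ep_0}\tilde v$. Together with \eqref{eq:cut} this yields
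\[
\|W\sI_{\ep_0}u-\sI_\ep u^\Phi\|+\|W\sJ_{\ep_0}v-\sJ_\ep v^\Phi\|\lesssim\alpha .
\]
The projection $\CP_\ep$ fixes $\sI_\ep u^\Phi$ and annihilates $\sJ_\ep v^\Phi$. Hence both $\CP_\ep WF$ and $W\CP_{\ep_0}F=W\sI_{\ep_0}u$ lie within $C\alpha$ of $\sI_\ep u^\Phi$. This proves \eqref{eq:intertwine}.

Note that $\sigma_\ep W=W\sigma_{\ep_0}$ and $P_YW=WP_{Y^0}$. By \eqref{eq:proj}, the bound \eqref{eq:intertwine} remains valid with $\CP_\ep,\CP_{\ep_0}$ replaced by $\Pi-S_Y$, $\Pi-S_{Y^0}$. With $\chi_Y=0$ it holds for the pair $\Pi,\Pi$. If $\chi_Y\ge1$, then $\theta_Y\ge1/2$, and the lemma follows by subtraction. If $\chi_Y<1$, we move $W$ through the three factors in \eqref{eq:weak} and use $\chi_Y\le2\theta_Y$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We begin with the individual terms of the series \eqref{eq:series} for the rescaled bodies.

\begin{lem}\label{lem:moments}
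Let $D_n=(S_\sB S_\sA)^n$. For all $\kappa>0$ and $n\ge1$,
\[
\Big|\tr D_n-2\pi\varrho R\int_1^\infty\sm_n(h)\,dh\Big|\lesssim\Theta^nn^{1/2}R^{1-\frac1{40}} .
\]
\end{lem}

\begin{proof}
Put
\[
L=R^{1/40},\qquad b=R^{1/3},\qquad\delta=R^{-1/6}.
\]
In a ball of radius $cR$ about the origin the boundaries of $\sA$ and $\sB$ are the graphs of $g_A(x')=Rf_A(x'/R)$ and $g_B(x')=1+Rf_B(x'/R)$. There $g_B-g_A\ge1$ and $|\nabla g_A|+|\nabla g_B|\lesssim|x'|/R$. Let
\[
\mathcal Y=\{y\in\mathbb Z^2:|y|\le c_0\sqrt{RL}\},\qquad\square_y=y+[0,1)^2,
\]
where the constant $c_0$ is so small that $|g_A(y)|,|g_B(y)|\le L/2$ on $\mathcal Y$. The set $\mathcal Y$ has $\lesssim RL$ elements.

\textit{The far region.} Let $X$ be the complement of the union of the columns $\square_y\times(-L,L)$, $y\in\mathcal Y$. On $X$ we have $\lambda\gtrsim L$. By cyclicity of the trace, Lemma \ref{lem:range} and \eqref{eq:far},
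\begin{equation}\label{eq:step1}
|\tr(\1_XD_n)|=\big|\tr\big(S_\sA\1_XS_\sB(S_\sA S_\sB)^{n-1}\big)\big|\le\Theta^n\|M_\sA\1_XM_\sB\|_1\lesssim\Theta^nR/L .
\end{equation}

\textit{One column.} Fix $y\in\mathcal Y$. Define $A^0,B^0,D_n^0$ and $X^\pm$ as in \eqref{eq:mn} and \eqref{eq:columns}, with $z_A=g_A(y)$, $z_B=g_B(y)$ and $\square=\square_y$. Put $h_y=z_B-z_A\ge1$. Choose smooth cut-offs with values in $[0,1]$ as follows:
\begin{itemize}
\item $\zeta(x)=1$ for $|x-(y,0)|\le b$, and $\zeta(x)=0$ for $|x-(y,0)|\ge2b$;
\item $\zeta_1(x')=1$ for $|x'-y|\le2b$, and $\zeta_1(x')=0$ for $|x'-y|\ge4b$;
\item $\beta\in C_0^\infty(-\frac12,\frac12)$ is a fixed function with $\beta(0)=1$.
\end{itemize}
We may assume that $|\nabla\zeta|+|\nabla\zeta_1|\lesssim b^{-1}$. Let $\Phi(x)=(x',z+\psi(x))$, where
\[
\psi(x)=\zeta_1(x')\big[\beta(z-z_A)(g_A(x')-z_A)+\beta(z-z_B)(g_B(x')-z_B)\big].
\]
For $|x'-y|\le4b$ we have
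\begin{equation}\label{eq:osc}
|g_A(x')-z_A|+|g_B(x')-z_B|\lesssim b\sqrt{L/R}=L^{1/2}R^{-1/6}.
\end{equation}
Hence $|D\Phi-I|\le\eta:=CL^{1/2}R^{-1/6}$, and for large $R$ the map $\Phi$ is a diffeomorphism with $\eta\le1/10$. It preserves each vertical line and the order on it, and it fixes the planes $z=z_*$ and $z=\pm L$. Thus $\Phi(X^\pm)=X^\pm$. Moreover, $\1_\sA\circ\Phi=\1_{A^0}$ and $\1_\sB\circ\Phi=\1_{B^0}$ on $\supp\zeta$.

Lemma \ref{lem:straight} therefore applies to both bodies, with $\alpha\lesssim\eta$. Since $S_{A^0}$ and $S_{B^0}$ commute with $\Lambda$, we can move $W$ through the $2n$ factors of $D_n$ one at a time:
\[
\|(D_nW-WD_n^0)\Lambda\|\lesssim n\Theta^n\eta .
\]
A Hilbert--Schmidt estimate in the variable $x'$ shows that $\|(I-\Lambda)\1_{X^\pm}\|\le\delta\lesssim\eta$. Also, $\zeta=1$ on $X^\pm$, and $U$ commutes with $\1_{X^\pm}$. Consequently, the operators
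\[
Z_\pm=U^*\1_{X^\pm}D_n\1_{X^\pm}U-\1_{X^\pm}D_n^0\1_{X^\pm}=\1_{X^\pm}U^*(D_nW-WD_n^0)\1_{X^\pm}
\]
satisfy $\|Z_\pm\|\lesssim n\Theta^n\eta$.

To pass to the trace norm we estimate $Z_\pm$ with the exponent $p=1/2$. By \eqref{eq:osc}, the set $X^-$ is at distance at least $1/4$ from $\sB$ and from $B^0$. Cover it by $\lesssim L$ cubes of side $1/16$. Then Lemma \ref{lem:cube}(1) and \eqref{eq:triangle} give
\[
\|\1_{X^-}M_\sB\|_{1/2}^{1/2}+\|\1_{X^-}M_{B^0}\|_{1/2}^{1/2}\lesssim L .
\]
The same bound holds for $X^+$ with $\sA$ and $A^0$. As $D_n=M_\sB D_nM_\sA$, and similarly for $D_n^0$, we get $\|Z_\pm\|_{1/2}^{1/2}\lesssim\Theta^{n/2}L$. Therefore
\[
\|Z_\pm\|_1\le\|Z_\pm\|^{1/2}\|Z_\pm\|_{1/2}^{1/2}\lesssim\Theta^nL(n\eta)^{1/2}.
\]
Together with Lemma \ref{lem:flat} this implies that
\begin{equation}\label{eq:step2}
\big|\tr\big(\1_{\square_y\times(-L,L)}D_n\big)-\sm_n(h_y)\big|\lesssim\Theta^n\big(n^{1/2}L^{5/4}R^{-1/12}+L^{-2}\big).
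\end{equation}

\textit{Summation.} Let $h(x')=1+x'\cdot Kx'/(2R)$. By Taylor's formula, $|h_y-h(x')|\lesssim L^{3/2}R^{-1/2}$ for $x'\in\square_y$, $y\in\mathcal Y$. Outside these squares $h(x')\gtrsim L$. Since
\[
\int_{\R^2}\sm_n(h(x'))\,dx'=2\pi\varrho R\int_1^\infty\sm_n(h)\,dh,
\]
it follows from \eqref{eq:mbounds} that
\begin{equation}\label{eq:step3}
\Big|\sum_{y\in\mathcal Y}\sm_n(h_y)-2\pi\varrho R\int_1^\infty\sm_n(h)\,dh\Big|\lesssim\Theta^nR\big(L^{5/2}R^{-1/2}+L^{-1}\big).
\end{equation}
Add up \eqref{eq:step1}, \eqref{eq:step3} and the bounds \eqref{eq:step2} for all $y\in\mathcal Y$. The total error is
\[
\lesssim\Theta^nR\big(n^{1/2}L^{9/4}R^{-1/12}+L^{5/2}R^{-1/2}+L^{-1}\big).
\]
For $L=R^{1/40}$ this is $\lesssim\Theta^nn^{1/2}R^{1-1/40}$.
\end{proof}

We now return to the original variables and allow infinite susceptibilities, for which $\theta=1$. Denote
\begin{equation}\label{eq:Xi0}
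\Xi_0(a,\kappa)=2\pi\varrho\int_a^\infty\Xi_\parallel(h,\kappa)\,dh=-2\pi\varrho\sum_{n\ge1}\frac1n\int_a^\infty\sm_n(h)\,dh .
\end{equation}

\begin{thm}\label{thm:freq}
There is $a_0>0$ such that for all $a\le a_0$, $\kappa>0$ and $\chi_A,\chi_B\in[0,\infty]$,
\begin{equation}\label{eq:freq}
|\Xi(a,\kappa)-\Xi_0(a,\kappa)|\lesssim\Theta\,a^{-1+\frac1{400}}e^{-c\kappa a}.
\end{equation}
If \eqref{eq:sep} holds, then also
\begin{equation}\label{eq:freqj}
|\partial_a^j\Xi(a,\kappa)-\partial_a^j\Xi_0(a,\kappa)|\lesssim\Theta\,a^{-1-j+\frac1{800}}e^{-c\kappa a},\qquad j=1,2,\dots.
\end{equation}
\end{thm}

\begin{proof}
Assume first that the susceptibilities are finite and $\Theta>0$; the case $\Theta=0$ is trivial. Let $\Delta_n$ be the difference estimated in Lemma \ref{lem:moments}, taken for $R=1/a$ and at the frequency $\kappa a$. By scaling and by \eqref{eq:series} and \eqref{eq:Xi0}, we have $\Xi-\Xi_0=-\sum_nn^{-1}\Delta_n$. Estimating the two terms of $\Delta_n$ separately by means of \eqref{eq:dom}, \eqref{eq:tau}, \eqref{eq:tausum} and \eqref{eq:mbounds}, we get
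\[
|\Delta_n|\lesssim\Theta^nR\,n^{-1/8}e^{-c\kappa a}.
\]
Multiply this bound, raised to the power $9/10$, by the bound of Lemma \ref{lem:moments}, raised to the power $1/10$:
\[
|\Delta_n|\lesssim\Theta\,R^{1-\frac1{400}}\,n^{-\frac1{16}}e^{-c\kappa a}.
\]
Summation over $n$ gives \eqref{eq:freq}.

Suppose now that \eqref{eq:sep} holds. Let $S_A,S_B$ be the operators of the touching bodies, and let $U_a$ be the translation by $a\mathbf e$, so that $S_{B_a}=U_aS_BU_a^*$. Let $\Omega$ be the Fourier multiplier with the symbol $\omega=(|q|^2+\kappa^2)^{1/2}$. If $F\in\Ran S_B^{1/2}$, then $\hat F(q,z)$ is proportional to $e^{\omega z}$ for $z<0$. Hence the field $U_aF-e^{-a\Omega}F\in\Ran\Pi$ vanishes for $z<0$, and by \eqref{eq:local}
\[
S_A^{1/2}U_aS_B^{1/2}=S_A^{1/2}e^{-a\Omega}S_B^{1/2}=:T(a).
\]
This is the familiar plane wave form of the scattering formula, cf. \cite{LMR}. It shows that $T(a)$ is holomorphic for $\re a>0$, with $\|T(a)\|\le\Theta^{1/2}$.

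Fix a small $a_*>0$ and put $\tau_k=\tau(ka_*/2,\kappa a_*/2)$. By \eqref{eq:dom} and \eqref{eq:tau}, we have $s_k(T(a))\le\Theta^{1/2}\tau_k$ for real $a$ with $|a-a_*|<a_*/2$. Apply Proposition \ref{prop:two} to the subharmonic function $\log\|\wedge^k(\Theta^{-1/2}T(a))\|$. This gives
\[
\|\wedge^kT(a)\|\le\prod_{i\le k}(\Theta\tau_i)^{1/2}\qquad\text{for complex $a$ with }|a-a_*|\le a_*/6 .
\]
In this disk the holomorphic operator function $N(a)=T(\bar a)^*T(a)$ therefore satisfies $\|\wedge^kN(a)\|\le\prod_{i\le k}\Theta\tau_i$ for all $k$. By \eqref{eq:tausum},
\[
|\tr N(a)^n|\le\|N(a)\|_n^n\le\Theta^n\sum_k\tau_k^n\lesssim\Theta\,a_*^{-1}e^{-c\kappa a_*}n^{-1/8}.
\]
Thus the series $\Xi=-\sum_nn^{-1}\tr N(a)^n$ continues $\Xi$ holomorphically to the disk. The series \eqref{eq:Xi0} does the same for $\Xi_0$, and in view of \eqref{eq:mbounds}
\begin{equation}\label{eq:complex}
|\Xi(a,\kappa)|+|\Xi_0(a,\kappa)|\lesssim\Theta\,a_*^{-1}e^{-c\kappa a_*},\qquad|a-a_*|\le a_*/6 .
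\end{equation}
On the real diameter we have the better bound \eqref{eq:freq} for the difference. Applying Proposition \ref{prop:two} to $\log|\Xi-\Xi_0|$, normalized by \eqref{eq:complex}, we obtain
\[
|\Xi-\Xi_0|\lesssim\Theta\,a_*^{-1+\frac1{800}}e^{-c\kappa a_*},\qquad|a-a_*|\le a_*/18 .
\]
Cauchy's inequalities now give \eqref{eq:freqj} at $a=a_*$.

All constants are independent of $\chi_A,\chi_B$. Letting one or both of them tend to infinity, we get \eqref{eq:freq} in general. By Vitali's theorem, \eqref{eq:complex} and \eqref{eq:freqj} survive this limit as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be either the measure $(2\pi)^{-1}d\kappa$ or the measure \eqref{eq:mats} with $\kappa_0\le1/a$. In both cases
\begin{equation}\label{eq:mu}
\mu\big((0,t]\big)\le(1+2at)\,\mu\big((0,1/a]\big),\qquad t>0 .
\end{equation}
For \eqref{eq:mats} this follows from the bounds $\mu((0,t])\le\vartheta/2+t/(2\pi)$ and $\mu((0,1/a])\ge\max\{\vartheta/2,(4\pi a)^{-1}\}$. By \eqref{eq:mu}, $\int e^{-c\kappa a}d\mu\lesssim\mu((0,1/a])$. Since $\Theta=\Theta(\kappa)$ is non-increasing,
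\begin{equation}\label{eq:envelope}
\int\Theta e^{-c\kappa a}\,d\mu\le\int_{(0,1/a]}\Theta\,d\mu+\Theta(1/a)\int e^{-c\kappa a}\,d\mu\lesssim\int_{(0,1/a]}\Theta\,d\mu .
\end{equation}

Next, for each $j\ge0$ all terms of the series \eqref{eq:Xi0} contribute to $\partial_a^j\Xi_0$ with the same sign $(-1)^{j+1}$. Keep only the term with $n=1$, $\nu=2$, and use the lower bound in \eqref{eq:rbounds}. For $\kappa\le1/a$ this gives
\[
(-1)^{j+1}\partial_a^j\Xi_0(a,\kappa)\gtrsim\Theta\int_\kappa^\infty\omega^je^{-2a\omega}\,d\omega\gtrsim\Theta\,a^{-1-j}.
\]
Consequently, by \eqref{eq:envelope},
\[
a^{-1-j}\int\Theta e^{-c\kappa a}\,d\mu\lesssim|\CE_0^{(j)}(a)| .
\]
Integrating \eqref{eq:freq} with respect to $\mu$, we arrive at \eqref{eq:main}. Under the condition \eqref{eq:sep}, the bound \eqref{eq:complex} shows that $\CE$ is smooth and may be differentiated under the integral sign. Integrating \eqref{eq:freqj}, we obtain \eqref{eq:force}.
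\end{proof}

\end{document}
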